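\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem*{mainthm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\GE}{\Gamma_{\mathrm{Eul}}}
\newcommand{\Ren}{\mathcal{R}}

\begin{document}

\title[Meromorphic renormalization by rescaling]{\textbf{Meromorphic renormalization in QFT without resolution of singularities.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dang's theorem that Lorentzian Feynman amplitudes, regularized by complex powers of the world function, are renormalized by a single subtraction of poles. The meromorphic continuation and the bound on the wave front set come from one induction on the number of points, in which the scale of a configuration is treated as a parameter. The proof uses neither Hironaka's theorem nor Bernstein--Sato polynomials, and it applies to smooth spacetimes which need not be convex.
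\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction.}

In position space, perturbative quantum field theory on a Lorentzian manifold $M$ is built from the \emph{Feynman amplitudes}
$$t_I=\prod_{i<j\in I}G(x_i,x_j)^{n_{ij}},\qquad n_{ij}\in\N,$$
where $G$ is a Feynman propagator and $I\subset\N$ is finite. These products are distributions as long as the points $x_i$ are distinct. Following Epstein and Glaser~\cite{EG}, to renormalize them is to extend them across the diagonals in a way that respects locality.

Dang~\cite{D} showed that this can be done in one step. One replaces $G$ by $G_\lambda=G\,(\Gamma+i0)^\lambda$, where $\Gamma$ is the Synge world function, with a separate variable $\lambda_{ij}$ for each pair of points. One then applies the projection $\pi$ of Guo--Paycha--Zhang~\cite{GPZ} onto holomorphic germs, and sets $\lambda=0$. His main result~\cite[Theorem 10.1]{D}, stated in full in Theorem~\ref{main} below, is the following.

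\begin{mainthm}
The regularized amplitudes are meromorphic with linear poles, and
$$\Ren(t_I)=\pi\Big(\prod_{i<j\in I}G_{\lambda_{ij}}(x_i,x_j)^{n_{ij}}\Big)\Big|_{\lambda=0}$$
defines a system of renormalization maps. That is, $\Ren(t_I)$ extends $t_I$, its wave front set lies in the cone $\Lambda_I$ generated by the Feynman relations, and $\Ren$ factorizes over disjoint regions of $M$.
\end{mainthm}

The proof in~\cite{D} is for convex analytic spacetimes and goes through a general study of products $\prod(f_j+i0)^{\lambda_j}$ with $f_j$ analytic. The continuation comes from Hironaka's theorem. The wave front bound needs multivariate Bernstein--Sato equations, a theorem on non-transverse products in Sobolev spaces, convexity and regularity conditions on a stratification, and a functional calculus in spaces of distributions with prescribed wave front set.

We replace all of these by a change of variables. Near the small diagonal put $x_i=z+r\omega_i$, where the $\omega_i$ are not all equal. Then $\Gamma(x_i,x_j)$ is $r^2$ times a function of the same kind of $(\omega_i,\omega_j)$. This function depends smoothly on the parameters $(z,r)$ and is flat at $r=0$. Fewer points can collide in the variables $\omega$, so an induction with parameters applies, and the only new poles are those of a power of $r$. Moreover, a covector pulled back from $M^I$ has no $\dd\omega$ component at $r=0$, and this yields the wave front bound.

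The only analytic tools are the standard operations on wave front sets in~\cite[Chapter 8]{H}, and no result of~\cite{D} is used. We need~\cite{GPZ} because $\pi$ occurs in the statement. The proof also locates the poles, and it removes the assumptions of analyticity and convexity, whose restrictiveness is noted in~\cite[Section 2]{DZ}.

Several ingredients are borrowed. The use of one variable per line and of an evaluator is due to Speer~\cite{S}. The axioms come from Nikolov--Stora--Todorov~\cite{NST}, and the regularization of~\cite{D} was inspired by Borcherds~\cite{B}. Continuation in a radial variable is classical~\cite{GS}, and induction on the number of points is the method of~\cite{EG}. Hollands and Wald~\cite{HW} use the scale as a smooth parameter in their scaling expansion. Lemma~\ref{positivity} is the usual positive energy argument, as in~\cite{BF,D}. The closest later works are those of G\'er\'e--Hack--Pinamonti~\cite{GHP} and Dang--Zhang~\cite{DZ}. The first treats a related regularization on smooth spacetimes with generalized Euler operators and a forest formula. The second treats a Riemannian analogue with Hepp sectors and blow-ups. Our contribution is the inductive statement of Theorem~\ref{key}, which needs no forests, sectors or expansions.

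\subsubsection*{Contents of the paper.}
Part I recalls the tools and proves Theorem~\ref{key}. Part II deduces the regularization, renormalization and covariance theorems.

\section*{Part I: analytic continuation by rescaling.}

\section{Entire families of distributions.}

A family $(u(s))_{s\in\C^k}$ in $\mathcal D'(X)$ is \emph{entire} if its pairing with every test function is entire. By the Banach--Steinhaus theorem it defines a single distribution $\mathbf u$ on $\C^k\times X$, and $\bar\partial_s\mathbf u=0$. Conversely, by Weyl's lemma and the mean value property, every solution of $\bar\partial_s\mathbf u=0$ comes from the entire family $u(s)=\int\kappa(s'-s)\mathbf u(s',\cdot)\,\dd s'$, where $\kappa$ is a radial test function of integral $1$.

By microlocal elliptic regularity~\cite[Theorem 8.3.1]{H}, the covectors of $\WF(\mathbf u)$ have no component along $\C^k$. We write $T^\bullet X=T^*X\setminus 0$.

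\begin{defi}
The wave front set $\WF(u)$ of an entire family is the closure in $T^\bullet X$ of the projection of $\WF(\mathbf u)$. Its fibre at $a\in X$ is $\WF_a(u)$. Families $u_1,\dots,u_m$ are \emph{transverse at $a$} if a sum $\theta_1+\dots+\theta_m$ with $\theta_l\in\WF_a(u_l)\cup\{0\}$ vanishes only when every term does.
\end{defi}

For single distributions ($k=0$), the following rules are those of~\cite[Theorems 8.2.4, 8.2.10, 8.2.13]{H}.

\begin{prop}\label{rules}
The following operations take entire families to entire families.
\begin{enumerate}
\item Multiplication by an entire function of $s$ or a smooth function of $x$, differentiation in $s$, and affine substitution in $s$, including evaluation at a point. None of them enlarges $\WF(u)$.
\item Pull-back by a submersion $f$, with $\WF(f^*u)\subset f^*\WF(u)$.
\item The product, near $a$, of families which are transverse at $a$, with
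$$\WF_a(u_1\cdots u_m)\subset\sum_l\big(\WF_a(u_l)\cup\{0\}\big).$$
The factors may be grouped in any way. The product obeys the Leibniz rule, commutes with evaluation in $s$, and is the pointwise product where the factors are continuous functions.
\item Push-forward by a smooth map $\beta$ which is proper on a closed set $S$ containing the supports of all $u(s)$. If $\theta\in\WF_b(\beta_*u)$, then $\beta^*\theta\in\WF_a(u)\cup\{0\}$ at some $a\in S\cap\beta^{-1}(b)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply the cited theorems to $\mathbf u$. Substitution in $s$ is allowed because every covector of $\WF(\mathbf u)$ has a nonzero component along $X$. Transversality is an open condition on $a$, and the resulting bounds are closed cones independent of $s$. The equation $\bar\partial_s=0$ and the identities in (3) are clear for smooth families. They follow in general by mollification, which converges in the sense of~\cite[Definition 8.2.2]{H}, and locally uniformly for continuous functions.
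\end{proof}

By (3) and (4), $\langle u(s),v\rangle$ is entire for every compactly supported distribution $v$ with $\WF(v)\cap-\WF(u)=\emptyset$. This is the notion of holomorphy used in~\cite{D}.

We need two classical families on $\R$, see~\cite[Section 3.2 and Theorem 8.1.6]{H}. The family $(y+i0)^s$ is entire, with wave front set in $\{(0;\xi):\xi>0\}$. The family $r_+^{\mu-1}/\GE(\mu)$ is entire, where $\GE$ is Euler's function. Hence, if $f$ is a real submersion, $(f+i0)^s$ is entire and
\begin{equation}\label{onef}
\WF\big((f+i0)^s\big)\subset\{(x;c\,\dd f(x)) : f(x)=0,\ c>0\}.
\end{equation}

\section{Configuration spaces and positivity of energy.}

A \emph{spacetime} is a smooth time oriented Lorentzian manifold $(M,g)$ of dimension $d\geqslant2$ and signature $(+,-,\dots,-)$, without closed causal curves. An example is Minkowski space $(\R^d,\eta)$. In $M^I$ we denote by $\Delta_I$ the small diagonal, where all points coincide, and by $D_I$ the big diagonal, where at least two do.

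The \emph{Feynman relation} $\Lambda_2\subset T^\bullet M^2$ consists of the nonzero conormals to the diagonal and the positive multiples of the covectors
\begin{equation}\label{null}
\big(c(0),c(1);\,-g\dot c(0),\,g\dot c(1)\big),
\end{equation}
where $c:[0,1]\to M$ is a nonconstant null geodesic. Whichever way $c$ runs, the component of \eqref{null} at the \emph{later} endpoint is positive on future timelike vectors.

Let $\Lambda_{ij}$ be the pull-back of $\Lambda_2$ to $M^I$ by $x\mapsto(x_i,x_j)$. Let $\Lambda_I$ be the set of nonzero finite sums of elements of the $\Lambda_{ij}$ over a common base point. For convex $M$ this is the set of~\cite[Definition 9.1]{D}.

The \emph{clusters} of $a\in M^I$ are the classes of $I$ under the relation $a_i=a_j$. For a cluster $J$ put
$$C_J=\Big\{(\xi_i)\in T_a^*M^I:\ \xi_i=0\text{ for }i\notin J,\ \sum_{i\in J}\xi_i=0\Big\}\subset\Lambda_I\cup\{0\}.$$

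\begin{lemm}\label{positivity}
Consider a finite sum of covectors at $a\in M^I$, made of one element of $C_J$ for each cluster $J$, and of elements of the sets $\Lambda_{ij}\cup\{0\}$ with $a_i\neq a_j$. If the sum vanishes, then every term vanishes.
\end{lemm}

\begin{proof}
Suppose that there are nonzero terms of the second kind. Among the endpoints of their geodesics choose a point $b$ which is maximal for the causal order. Add up the components of the sum over all $i$ with $a_i=b$, and evaluate on a future timelike vector. The elements of the $C_J$ contribute $0$. Each geodesic with an endpoint at $b$ has $b$ as its later endpoint, so it contributes a positive number. This is a contradiction. The remaining terms involve disjoint sets of indices, so they vanish separately.
\end{proof}

\section{The meromorphic family $\prod(F(x_i,x_j)+i0)^{s_{ij}}$.}

Fix a set $\mathcal E$ of pairs $i<j$ in $I$, with one complex variable $s_{ij}$ for each pair. For $J\subset I$, let $\mathcal E_J$ be the set of pairs of $\mathcal E$ contained in $J$, and put
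$$\mu_J(s)=d(|J|-1)+2\sum_{ij\in\mathcal E_J}s_{ij},\qquad
P_J(s)=\prod_{J'\subset J,\ |J'|\geqslant2}\frac1{\GE(\mu_{J'}(s))}.$$

\begin{thm}\label{key}
Let $A(p,x,y)$ be a real quadratic form on $\R^d$ depending smoothly on $(p,x,y)$ near $0\in\R^m\times\R^d\times\R^d$, with $A(0,0,0)=\eta$. Let $F(p,x,y)=A(p,x,y)[x-y]$ be its value on $x-y$. Then the continuous functions
$$u_I(s)=P_I(s)\prod_{ij\in\mathcal E}\big(F(p,x_i,x_j)+i0\big)^{s_{ij}},\qquad\re s_{ij}>0,$$
extend to an entire family on a neighborhood of $0$ in $\R^m\times(\R^d)^I$. Every covector $\sigma\cdot\dd p+\sum\xi_i\cdot\dd x_i$ in $\WF_0(u_I)$ satisfies $\sigma=0$ and $\sum\xi_i=0$.
\end{thm}

\begin{proof}
We use induction on $|I|$, for all $m$ and $A$ at once. If $|I|=1$ then $u_I=1$. Let $|I|\geqslant2$.

\smallskip
\emph{Step 1: rescaling.} Put $q=(p,z,r)\in\R^m\times\R^d\times\R$ and
$$\beta(q,\omega)=\big(p,(z+r\omega_i)_{i\in I}\big),\qquad\omega\in(\R^d)^I.$$
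Then $F(p,z+r\omega_i,z+r\omega_j)=r^2\tilde F_{ij}(q,\omega)$, where
\begin{equation}\label{tildeF}
\tilde F_{ij}(q,\omega)=A(p,z+r\omega_i,z+r\omega_j)[\omega_i-\omega_j].
\end{equation}
The quadratic form in \eqref{tildeF} is smooth for small $q$ and bounded $\omega$. It equals $\eta$ at $q=0$, for every $\omega$.

Fix $i_0\in I$, let $\delta(\omega)=(\sum_i|\omega_i-\omega_{i_0}|^2)^{1/2}$, and set $\psi(\omega)=\psi_1(\omega_{i_0})\psi_2(\delta(\omega))$. Here $\psi_1\in C_c^\infty(\R^d)$ and $\psi_2\in C_c^\infty((1,2))$ satisfy $\int\psi_1=\int\psi_2(t)\,\dd t/t=1$. The support of $\psi$ is compact and disjoint from $\Delta_I$, and
$$\int_0^\infty\!\!\int_{\R^d}\psi\Big(\Big(\frac{x_i-z}{r}\Big)_{i\in I}\Big)\frac{\dd z\,\dd r}{r^{d+1}}=1\qquad\text{for }x\notin\Delta_I.$$
If $\omega\in\supp\psi$ and $x_i=z+r\omega_i$, then $|r|\leqslant\delta(x)$ and $z=x_{i_0}-r\omega_{i_0}$. Hence
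\begin{equation}\label{proper}
|q|\leqslant C|\beta(q,\omega)|\qquad\text{for }\omega\in\supp\psi.
\end{equation}
Insert the integral above into the pairing of $u_I(s)$ with a test function supported near $0$, and substitute $x_i=z+r\omega_i$, so that $\dd x=r^{d|I|}\dd\omega$. For $\re s_{ij}>0$ this gives
\begin{equation}\label{push}
u_I=\beta_*\Big(\psi(\omega)\,\frac{r_+^{\mu_I-1}}{\GE(\mu_I)}\,v\Big),\qquad
v=P'_I\prod_{ij\in\mathcal E}(\tilde F_{ij}+i0)^{s_{ij}},
\end{equation}
where $P'_I$ is $P_I$ without the factor $1/\GE(\mu_I)$.

\smallskip
\emph{Step 2: for $a\notin\Delta_I$, $v$ extends to an entire family near $(q,\omega)=(0,a)$, and every covector of $\WF_{(0,a)}(v)$ has a nonzero $\dd\omega$ component.}
Group the factors according to the clusters $J$ of $a$, which are proper subsets of $I$:
$$v=\frac{P_I'}{\prod_JP_J}\ \prod_J\Big(P_J\prod_{ij\in\mathcal E_J}(\tilde F_{ij}+i0)^{s_{ij}}\Big)\prod_{ij\in\mathcal E,\ a_i\neq a_j}(\tilde F_{ij}+i0)^{s_{ij}}.$$
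The first quotient is an entire function of $s$.

By \eqref{tildeF}, the induction hypothesis applies to the factor of a cluster $J$, with $q$ as parameter and the origin of $\R^d$ moved to the common point of the cluster. So this factor is entire near $(0,a)$. Its wave front covectors at $(0,a)$ have no $\dd q$ component and lie in $C_J$.

If $a_i\neq a_j$, then $\tilde F_{ij}(0,\omega)=\eta[\omega_i-\omega_j]$ has nonzero differential at $a$. By \eqref{onef}, the corresponding factor is entire near $(0,a)$. Its wave front covectors at $(0,a)$ have their $\dd\omega$ component in the set $\Lambda_{ij}$ of Minkowski space.

Now take one wave front covector, or zero, from each factor, and suppose that the sum has no $\dd\omega$ component. By Lemma~\ref{positivity} for Minkowski space, no term has a $\dd\omega$ component, and therefore every term is zero. So the factors are transverse, and Proposition~\ref{rules}(3) proves the claim.

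\smallskip
\emph{Step 3: push-forward.} By uniqueness of analytic continuation, the extensions of Step 2 glue on a neighborhood of the compact set $\{0\}\times\supp\psi$. The wave front covectors of $r_+^{\mu_I-1}/\GE(\mu_I)$ are multiples of $\dd r$, so by Step 2 this family is transverse to $v$ along that set. The bracket in \eqref{push} is therefore an entire family on $\{|q|<\varepsilon\}\times(\R^d)^I$ for some $\varepsilon>0$, supported in $S=\{\omega\in\supp\psi\}$. By \eqref{proper}, $\beta$ is proper on $S$ over the ball of radius $\varepsilon/C$. Thus \eqref{push} extends $u_I$ to an entire family on this ball.

Let $\theta=\sigma\cdot\dd p+\sum\xi_i\cdot\dd x_i\in\WF_0(u_I)$. By \eqref{proper} and Proposition~\ref{rules}(3),(4), there is a point $(0,a)\in S$ at which
$$\beta^*\theta=c\,\dd r+\zeta,\qquad c\in\R,\quad\zeta\in\WF_{(0,a)}(v)\cup\{0\}.$$
Since $r=0$ at this point,
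$$\beta^*\theta=\sigma\cdot\dd p+\Big(\sum\xi_i\Big)\cdot\dd z+\Big(\sum\xi_i\cdot a_i\Big)\dd r.$$
So $\zeta$ has no $\dd\omega$ component, and $\zeta=0$ by Step 2. Hence $\sigma=0$ and $\sum\xi_i=0$.
\end{proof}

\section{The subtraction of poles.}

Let $\mathcal M$ be the algebra of germs $h/L$ at $0$ in finitely many of the variables $\lambda_{ij}$, where $h$ is holomorphic and $L$ is a product of nonzero real linear forms. A germ is \emph{polar} if it equals $(h\circ\varpi)/(L_1^{k_1}\cdots L_m^{k_m})$, where $m\geqslant1$, all $k_l\geqslant1$, the forms $L_l$ are linearly independent, and $\varpi$ is the orthogonal projection onto their common kernel.

Guo, Paycha and Zhang~\cite{GPZ} prove that $\mathcal M$ is the direct sum of the holomorphic germs and the span of the polar germs. This defines the projection $\pi$ onto the first summand. It satisfies $\pi(f_1f_2)=\pi(f_1)\pi(f_2)$ when $f_1$ and $f_2$ depend on disjoint sets of variables~\cite[Corollary 4.20]{GPZ}.

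\begin{lemm}\label{evaluator}
The linear form $E(f)=\pi(f)(0)$ on $\mathcal M$ has the following properties.
\begin{enumerate}
\item $E(h)=h(0)$ if $h$ is holomorphic.
\item $E(f_1f_2)=E(f_1)E(f_2)$ if $f_1,f_2$ depend on disjoint sets of variables.
\item $E(h/L)=0$ if $L$ has degree $k$ and $h=O(|\lambda|^{k+1})$.
\end{enumerate}
\end{lemm}

\begin{proof}
Only (3) needs proof. We use induction on $k$, the case $k=0$ being (1). By partial fractions~\cite[Section 2.2]{GPZ} we may assume that $L=L_1^{k_1}\cdots L_m^{k_m}$, still of degree $k$, with independent $L_l$. Write $h=h\circ\varpi+\sum L_lh_l$ with $h_l=O(|\lambda|^k)$. The first term gives a polar germ, and the induction hypothesis applies to the others.
\end{proof}

Nothing else about $\pi$ will be used. For the mere existence of renormalization maps one can avoid~\cite{GPZ}: order the variables, and let $E(f)$ be the mean of $f$ over a torus with radii $\varepsilon_1\ll\varepsilon_2\ll\dots\ll1$. Then (1) is Cauchy's formula, (2) is Fubini's theorem, and (3) follows by shrinking the torus.

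\section*{Part II: application to Feynman amplitudes.}

\section{The regularized propagator.}\label{setting}

Let $(M,g)$ be a spacetime. On an open neighborhood $\mathcal N$ of the diagonal, $\exp_x^{-1}(y)$ is defined and smooth, and so is $\Gamma(x,y)=g_x(\exp_x^{-1}y,\exp_x^{-1}y)$. Let $\chi$ be smooth, supported in $\mathcal N$, and equal to $1$ near the diagonal. If $M$ is geodesically convex we take $\mathcal N=M^2$ and $\chi=1$.

We assume that $G\in\mathcal D'(M^2)$ satisfies $\WF(G)\subset\Lambda_2$, and that for $x\neq y$ near the diagonal
$$G=\frac{U}{\Gamma+i0}+V\log(\Gamma+i0)+W$$
with $U,V,W$ smooth. These assumptions cover the convex analytic spacetimes and Feynman propagators of~\cite[Section 8]{D}.

The first variation formula gives $\dd\Gamma=2(-g\dot c(0),g\dot c(1))$, where $c(t)=\exp_x(t\exp_x^{-1}y)$. So $\Gamma$ is a submersion off the diagonal. There, by \eqref{onef}, the family
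$$\rho_\lambda=\chi\,(\Gamma+i0)^\lambda+1-\chi$$
is entire with wave front set in $\Lambda_2$. By Lemma~\ref{positivity}, the \emph{regularized propagator} $G_\lambda=G\rho_\lambda$ of~\cite[Definition 8.1]{D} is entire off the diagonal, and $G_0=G$.

The identity $(y+i0)^s(y+i0)^\lambda=(y+i0)^{s+\lambda}$ holds for all $s,\lambda$ by analytic continuation. Its value at $s=-1$ and its derivative at $s=0$ show that, near the diagonal,
\begin{equation}\label{Glambda}
G_\lambda=U(\Gamma+i0)^{\lambda-1}+\big(V\log(\Gamma+i0)+W\big)(\Gamma+i0)^\lambda.
\end{equation}
For $\re\lambda>1$ this is a continuous function, including on the diagonal.

\section{The regularization Theorem.}

Fix an amplitude $t_I=\prod_{i<j\in I}G(x_i,x_j)^{n_{ij}}$ and let $\mathcal E$ be the set of pairs with $n_{ij}>0$. For $J\subset I$, let $t_J$ be the product of the factors with $i,j\in J$.

The regularized amplitude is $t_I(\lambda)=\prod G_{\lambda_{ij}}(x_i,x_j)^{n_{ij}}$. For $\re\lambda_{ij}>1$ it is a product of continuous functions wherever \eqref{Glambda} applies to all pairs, in particular near $\Delta_I$. Near a general point $a\in M^I$ it is understood as
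\begin{equation}\label{cluster}
t_I(\lambda)=\prod_{J\text{ cluster of }a}t_J(\lambda)\ \prod_{a_i\neq a_j}G_{\lambda_{ij}}(x_i,x_j)^{n_{ij}}.
\end{equation}
To describe its poles, put $K=1+\sum n_{ij}$ and
$$Q_J(\lambda)=P_J\big((n_{ij}\lambda_{ij}-n_{ij})_{ij}\big)^K.$$
The zeros of this entire function form a locally finite union of hyperplanes. Near $0$ it is a nonvanishing holomorphic function times a product of nonzero linear forms $\sum_{i<j\in J'}n_{ij}\lambda_{ij}$, with $J'\subset J$.

\begin{thm}\label{reg}
The factors in \eqref{cluster} are transverse at $a$, and these local products agree on overlaps. The family $Q_I(\lambda)t_I(\lambda)$ extends to an entire family on $M^I$ with wave front set in $\Lambda_I$. On $M^I\setminus D_I$ the family $t_I(\lambda)$ is itself entire, and $t_I(0)=t_I$.
\end{thm}

\begin{proof}
\emph{Step 1: one cluster.} Let $J$ be a cluster of $a$. Choose a chart centered at its common point, with $g=\eta$ at the origin. Since $\Gamma$ and $\dd\Gamma$ vanish on the diagonal, Taylor's formula gives $\Gamma(x,y)=A(x,y)[x-y]$ with $A$ smooth and $A(0,0)=\eta$. Let $u_J$ be the entire family given by Theorem~\ref{key} for $F=\Gamma$.

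Expanding the powers of \eqref{Glambda} writes $t_J(\lambda)$ as a finite sum, with smooth coefficients, of the terms
$$\partial_s^l\big(u_J/P_J\big)\big|_{s_{ij}=n_{ij}\lambda_{ij}-k_{ij}},\qquad k_{ij},l_{ij}\in\N,\quad k_{ij}+l_{ij}\leqslant n_{ij}.$$
The denominator of such a term is $P_J((n_{ij}\lambda_{ij}-k_{ij})_{ij})^{|l|+1}$. It divides $Q_J$, because $1/\GE(\mu-1)=(\mu-1)/\GE(\mu)$. So $h_J=Q_J\,t_J(\lambda)$ is an entire family near $a$, and $\WF_a(h_J)\subset C_J$.

\smallskip
\emph{Step 2: several clusters.} The other factors of \eqref{cluster} are copies of $G(x_i,x_j)$ and $\rho_{\lambda_{ij}}(x_i,x_j)$ with $a_i\neq a_j$. They are entire near $a$, with wave front sets in $\Lambda_{ij}$. By Lemma~\ref{positivity}, they and the $h_J$ are transverse at $a$. Since $\prod_JQ_J$ divides $Q_I$, the family $Q_I\,t_I(\lambda)$ is entire near $a$, and its wave front set at $a$ lies in $\Lambda_I$. If $a\notin D_I$, all clusters are singletons and all $t_J(\lambda)$ equal $1$, which gives the last assertion.

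\smallskip
\emph{Step 3: gluing.} If $a'$ is close to $a$, each cluster $J$ of $a$ is a union of clusters of $a'$. In formula \eqref{cluster} for $a'$, group the factors whose indices lie in $J$. For $\re\lambda_{ij}>1$ they are continuous functions, so their product is $t_J(\lambda)$. Hence the formulas for $a$ and $a'$ agree near $a'$ for these $\lambda$, and so do their continuations.
\end{proof}

\section{The renormalization Theorem.}

\subsection{The axioms.}
For $\Omega\subset M^I$ open, let $\mathcal O(D_I,\Omega)$ be the space of linear combinations of the monomials $t_I$. Its elements define distributions on $\Omega\setminus D_I$. As in~\cite{D}, the maps below are prescribed on monomials, so we take the linear combinations to be formal. Relations between monomials are discussed in \S\ref{relations}. In each propagator the smaller index is understood to come first.

\begin{defi}[{\cite[Definition 10.1]{D}}]\label{axioms}
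A system of renormalization maps is a collection of linear maps $\Ren_{\Omega\subset M^I}:\mathcal O(D_I,\Omega)\to\mathcal D'(\Omega)$ with the following properties.
\begin{enumerate}
\item $\Ren_{\Omega\subset M^I}(f)$ equals $f$ on $\Omega\setminus D_I$, and its wave front set lies in $\Lambda_I$.
\item The maps commute with restriction to smaller open sets.
\item Let $I,I'$ be disjoint and let $X,X'$ be disjoint open subsets of $M$. For $f\in\mathcal O(D_I,X^I)$, $f'\in\mathcal O(D_{I'},X'^{I'})$ and $\tau=\prod_{(i,j)\in I\times I'}G(x_i,x_j)^{n_{ij}}$,
$$\Ren_{X^I\times X'^{I'}\subset M^{I\cup I'}}\big((f\otimes f')\,\tau\big)=\big(\Ren_{X^I\subset M^I}(f)\otimes\Ren_{X'^{I'}\subset M^{I'}}(f')\big)\,\tau,$$
where the product on the right is transverse.
\end{enumerate}
\end{defi}

\subsection{The main Theorem.}
By Theorem~\ref{reg}, the germ of $\langle t_I(\lambda),\varphi\rangle$ at $0$ lies in $\mathcal M$ for every test function $\varphi$.

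\begin{thm}\label{main}
Let $(M,g,G)$ be as in Section~\ref{setting}. The formula
$$\langle\Ren_{\Omega\subset M^I}(t_I),\varphi\rangle=\pi\big(\langle t_I(\lambda),\varphi\rangle\big)\big|_{\lambda=0},\qquad\varphi\in C_c^\infty(\Omega),$$
defines a system of renormalization maps.
\end{thm}

\begin{proof}
Axiom (2) holds by definition, so we simply write $\Ren$.

\smallskip
\emph{Step 1: extension and wave front set.} Suppose that $t_I(\lambda)=h(\lambda)/Q(\lambda)$ on some open set, where $h$ is an entire family and $1/Q\in\mathcal M$. By Taylor's formula and Lemma~\ref{evaluator}(3),
\begin{equation}\label{finite}
\Ren(t_I)=\sum_\alpha E\Big(\frac{\lambda^\alpha}{Q}\Big)\,\frac{\partial_\lambda^\alpha h(0)}{\alpha!},
\end{equation}
and only finitely many coefficients $E(\lambda^\alpha/Q)$ are nonzero. So $\Ren(t_I)$ is a distribution with wave front set in $\WF(h)$. By Theorem~\ref{reg} we may take $Q=Q_I$ on $M^I$, and $Q=1$ on $M^I\setminus D_I$. This proves axiom (1).

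\smallskip
\emph{Step 2: factorization over clusters.} Near $a$, formula \eqref{cluster} reads
$$t_I(\lambda)=w\prod_J\frac{h_J}{Q_J},\qquad w=\prod_{a_i\neq a_j}G_{\lambda_{ij}}(x_i,x_j)^{n_{ij}}.$$
The factors $w$ and $h_J/Q_J$ depend on pairwise disjoint sets of variables $\lambda_{ij}$. Apply \eqref{finite} with $h=w\prod h_J$ and $Q=\prod Q_J$. Each Taylor coefficient of $h$ is the product of the corresponding Taylor coefficients of $w$ and the $h_J$. By Lemma~\ref{evaluator}(2), $E(\lambda^\alpha/Q)$ splits in the same way. The sum therefore factorizes, and $w$ contributes $w(0)$ by Lemma~\ref{evaluator}(1). Thus, near $a$,
\begin{equation}\label{Rcluster}
\Ren(t_I)=\prod_{J\text{ cluster of }a}\Ren(t_J)\ \prod_{a_i\neq a_j}G(x_i,x_j)^{n_{ij}}.
\end{equation}
These factors are transverse at $a$ by Lemma~\ref{positivity}, since $\WF_a(\Ren(t_J))\subset C_J$.

\smallskip
\emph{Step 3: axiom (3).} By linearity we may take $f$ and $f'$ to be monomials. Let $(a,a')\in X^I\times X'^{I'}$. As $X\cap X'=\emptyset$, the clusters of $(a,a')$ are those of $a$ together with those of $a'$. Write \eqref{Rcluster} for $(f\otimes f')\tau$ at this point. Group the factors with indices in $I$, those with indices in $I'$, and the rest. By \eqref{Rcluster} for $f$ and $f'$, the three groups are $\Ren(f)$, $\Ren(f')$ and $\tau$.
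\end{proof}

\section{Covariance and linear relations.}

\subsection{Functorial behaviour.}
Formula \eqref{Rcluster} also gives the covariance of~\cite[Theorem 11.1]{D}, without convexity.

\begin{coro}
The maps $\Ren$ do not depend on $\mathcal N$ or $\chi$. If $\Phi:(M',g',G')\to(M,g,G)$ is an isometric open embedding with $\Phi^*G=G'$, then $\Phi^*\circ\Ren=\Ren'\circ\Phi^*$.
\end{coro}

\begin{proof}
In \eqref{Rcluster}, each $\Ren(t_J)$ is needed only near $\Delta_J$. There it is determined by $G$ and the germ of $\Gamma$ along the diagonal. The map $\Phi$ preserves both, and it preserves clusters because it is injective.
\end{proof}

\subsection{Relations between amplitudes.}\label{relations}
For special propagators, distinct monomials may be linearly dependent as distributions on $\Omega\setminus D_I$. To obtain maps which respect all such relations, use $G^{n_{ij}}\rho_{\lambda_{ij}}$ in place of $G_{\lambda_{ij}}^{n_{ij}}$ for every pair $i<j$. The proofs above apply with $\mathcal E$ the set of all pairs and $n_{ij}\lambda_{ij}$ replaced by $\lambda_{ij}$, starting from $\re\lambda_{ij}>n_{ij}$.

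Off $D_I$, all monomials are now multiplied by the same factor $\prod\rho_{\lambda_{ij}}$, so a relation persists there for all $\lambda$. Near $a\in\Omega\cap D_I$, keep the $\lambda_{ij}$ with $a_i\neq a_j$ bounded, so that the factors $w$ of the monomials involved have order at most some $m$. If the other variables have large real parts, each $\prod_Jt_J(\lambda)$ is of class $C^m$ and its derivatives up to order $m$ vanish on $D_I$. It is then the $C^m$ limit of its products with cut-offs which vanish near $D_I$, and the same cut-offs serve for all monomials. So the relation holds near $a$ for these $\lambda$, hence for all $\lambda$ by continuation, and it is preserved by $E$.

\end{document}
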